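\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\oi}[1]{\mathopen]#1\mathclose[}

\begin{document}

\title{\sc Optimal stopping with integral criteria:\\ a short proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guerra, Nunes and Oliveira describing the value function for the optimal stopping of an integral functional of a one-dimensional diffusion.
The full generality is kept: the data are merely measurable, the diffusion may explode, and the discount rate may take either sign.
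The main step is a shooting argument at a single point, which uses only the connectedness of the real line.

\medskip\noindent
{\bf AMS Subject Classifications.} Primary 60G40; secondary 60H10, 60J60.
\end{abstract}

\section{Introduction}\label{S introduction}

Few problems in stochastic control are as well understood as the optimal stopping of a one-dimensional diffusion. The book by Peskir and Shiryaev \cite{PS} describes the general theory and its history.

For terminal rewards, one line of work identifies the value function with a least concave majorant, after a change of scale; see Dynkin and Yushkevich \cite{DY}, and Dayanik and Karatzas \cite{DK}.
A second one studies the variational inequality, as in Lamberton and Zervos \cite{LZ}.
A third one, going back to Beibel and Lerche \cite{BL}, uses martingales to treat each initial state separately.

Here we are concerned with the integral criterion
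\begin{equation}\label{Eq outcome}
J(x,\tau)=\E_x\left[\int_0^\tau e^{-\rho_s}\Pi(X_s)\,ds\right],
\qquad \rho_t=\int_0^t r(X_s)\,ds,
\end{equation}
to be maximized over stopping times of the diffusion
\begin{equation}\label{Eq SDE}
dX_t=\alpha(X_t)\,dt+\sigma(X_t)\,dW_t .
\end{equation}
R\"uschendorf and Urusov \cite{RU}, and Belomestny, R\"uschendorf and Urusov \cite{BRU}, treated discontinuous coefficients and integrands with a prescribed pattern of signs.
Guerra, Nunes and Oliveira \cite[Theorem 4.1]{GNO} solved the problem under integrability conditions alone.
Their theorem says that the value function is obtained by solving a Dirichlet problem on each maximal interval where that problem has a positive solution.
A related construction by enlarging and merging intervals was later given by Crocce and Mordecki \cite{CM}, for terminal rewards and a positive constant discount rate.

The proof in \cite{GNO}, the only one we know in this generality, uses ten lemmata and two auxiliary theorems.
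It excludes conjugate points through a study of the fundamental matrix, and shows how intervals can be enlarged and merged.
It then assembles a $C^1$ solution of the variational inequality, verifies it on compact state spaces, and passes to the limit.

Our proof needs none of these steps.
Fix a point $x$ and a level $c$, and vary the slope of the solution of the associated differential equation through $(x,c)$.
Since $\R$ is connected, either some slope gives a solution that is nowhere negative, or some slope gives a solution that takes negative values on both sides of $x$.
By It\^o's formula, the value at $x$ is at most $c$ in the first case, and greater than $c$ in the second.
Letting $c$ increase to the value yields the maximal interval around $x$.
A negative discount rate costs only one short lemma on uniform integrability.

Several ingredients are borrowed.
For non-negative terminal rewards and a constant non-negative discount rate, the value function is known to be the lower envelope of the harmonic majorants of the reward, by Helmes and Stockbridge \cite{HS} and Christensen and Irle \cite{CI}.
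Christensen \cite[Theorem 4.1]{C} observed that a minimizing majorant equals the value function on a whole component of the continuation region.
Formula \eqref{Eq envelope} and part of Lemma \ref{L component} are the analogues of these facts.
The cited results do not cover \eqref{Eq outcome}, because $r$ may be negative and the usual reduction to a terminal reward may fail (see Section \ref{S examples}), and we do not use them.
Shooting by connectedness is a classical device for boundary value problems; see Hastings and McLeod \cite{HM}.
Lemma \ref{L UI} adapts an argument from the theory of the Feynman--Kac gauge of Chung and Varadhan \cite{CV} and Chung and Rao \cite{CR}.
The localization in Lemma \ref{L Ito} is standard, and is also used in \cite{GNO,RU}.

Sections \ref{S setting} and \ref{S background} fix the assumptions and list the textbook facts on which we rely.
The results are stated in Section \ref{S results}, illustrated in Section \ref{S examples}, and proved in Section \ref{S proofs}.
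The proof of the theorem consists of Subsections \ref{SS preliminary}--\ref{SS theorem}.

\section{Problem setting}\label{S setting}

The state space is $I=\oi{m,M}$, where $-\infty\le m<M\le+\infty$.
The data $\alpha,\sigma,r,\Pi$ are real Borel functions on $I$, with $\sigma>0$.
We write $\Pi^\pm=\max(\pm\Pi,0)$.

\begin{assumption}\label{A local}
Each of $1/\sigma^2$, $\alpha/\sigma^2$, $r/\sigma^2$ and $\Pi/\sigma^2$ belongs to $L^1_{\rm loc}(I)$.
\end{assumption}

Then \eqref{Eq SDE} has a weak solution up to the explosion time $\tau_I$, which is unique in law and is a regular strong Markov process (Engelbert and Schmidt \cite{ES}; see also \cite[Section 5.5]{KS}).
Set
\[
A=\int_0^{\tau_I}e^{-\rho_s}\Pi^+(X_s)\,ds,\qquad u(x)=\E_x[A].
\]

\begin{assumption}\label{A finite}
The set $\{\Pi>0\}$ has positive Lebesgue measure, and $u(x)<+\infty$ for all $x\in I$.
\end{assumption}

These are the hypotheses of \cite{GNO}, except that we do not require $\{\Pi<0\}$ to have positive measure. They are in force throughout.

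Let $\{\mathcal F^X_t\}$ be the augmented filtration of $X$, and let $\mathcal T$ be the set of its stopping times $\tau\le\tau_I$.
Larger stopping times are allowed in \cite{GNO}, but they gain nothing, since the integrand is taken there to be $-\infty$ after explosion.
For $\tau\in\mathcal T$ we have $J(x,\tau)\in[-\infty,u(x)]$. Hence the \emph{value function}
\[
V(x)=\sup_{\tau\in\mathcal T}J(x,\tau)
\]
is finite, and it is non-negative because $J(x,0)=0$.
Monotone convergence, applied to $\Pi^+$ and $\Pi^-$ separately, gives
\begin{equation}\label{Eq continuity}
J(x,\tau_n)\to J(x,\tau)\qquad\text{whenever }\tau_n\uparrow\tau\text{ in }\mathcal T.
\end{equation}

\section{Background and notation}\label{S background}

By a \emph{solution} we always mean a function $v\in C^1(I)$, with $v'$ locally absolutely continuous, such that
\begin{equation}\label{Eq ODE}
rv-\alpha v'-\tfrac12\sigma^2v''=\Pi\qquad\text{almost everywhere in } I.
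\end{equation}
Thus solutions are defined on all of $I$, and a \emph{non-negative solution} is non-negative on all of $I$.
For $x\in I$ and $c,d\in\R$, there is exactly one solution with $v(x)=c$ and $v'(x)=d$ (see \cite[Chapter 1]{Z}). It is
\begin{equation}\label{Eq solutions}
v=v_{x,0}+c\,\varphi_x+d\,\psi_x ,
\end{equation}
where $v_{x,0}$ is the solution with $c=d=0$, and $\varphi_x,\psi_x$ solve the homogeneous equation with $\varphi_x(x)=\psi_x'(x)=1$ and $\varphi_x'(x)=\psi_x(x)=0$.
Note that $\psi_x$ is negative just to the left of $x$ and positive just to the right.

For $m\le a<b\le M$, let $\tau_{[a,b]}$ be the first exit time of $X$ from $\oi{a,b}$.
By continuity of paths, $\tau_{[a_n,b_n]}\uparrow\tau_{[a,b]}$ whenever the intervals $\oi{a_n,b_n}$ increase to $\oi{a,b}$.
We use two further standard facts.

The first is Green's formula without discounting \cite[Corollary VII.3.8]{RY}.
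For each compact $[a,b]\subset I$ there is a bounded function $G$ on $[a,b]^2$, strictly positive on $\oi{a,b}^2$, such that
\begin{equation}\label{Eq Green}
\E_y\left[\int_0^{\tau_{[a,b]}}f(X_s)\,ds\right]=\int_a^bG(y,z)\frac{f(z)}{\sigma(z)^2}\,dz
\end{equation}
for all $y\in[a,b]$ and Borel $f\ge0$.
Taking $f=1+|r|+|\Pi|$, we see that $X$ reaches $\{a,b\}$ in finite time, and that the time integrals in \eqref{Eq outcome} converge absolutely before $\tau_I$.

The second is It\^o's formula, which holds for functions with locally absolutely continuous derivative \cite[Theorem VI.1.5 and Corollary VI.1.6]{RY}.
For a solution $v$ and $t<\tau_I$, it gives
\begin{equation}\label{Eq Ito}
N_t:=e^{-\rho_t}v(X_t)+\int_0^te^{-\rho_s}\Pi(X_s)\,ds
=v(X_0)+\int_0^te^{-\rho_s}(\sigma v')(X_s)\,dW_s .
\end{equation}

We now recall the objects introduced in \cite{GNO}.
For $m<a<b<M$, $v^{[a,b]}$ is the solution vanishing at $a$ and $b$.
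When $a=m$ or $b=M$, $v^{[a,b]}$ is the pointwise limit on $\oi{a,b}$ of $v^{[a_n,b_n]}$, as $a_n\downarrow a$ and $b_n\uparrow b$ within $\oi{a,b}$.
Subsection \ref{SS preliminary} shows that this solution exists and is unique, and that this limit exists in $[-\infty,+\infty[$ and is the same for all such sequences.

\begin{defi}\label{D maximal}
An interval $\oi{a,b}$ is \emph{positive} if $m<a<b<M$ and $v^{[a,b]}>0$ on $\oi{a,b}$.
It is a \emph{boundary interval} if $a=m$ or $b=M$, and it is the union of an increasing sequence of positive intervals.
It is \emph{maximal} if it is maximal under inclusion in one of these two families.
\end{defi}

\section{Main results}\label{S results}

The central statement determines $V(x)$ from the solutions through a given point.

\begin{prop}\label{P alternative}
Let $x\in I$ and $c\in\R$.
\begin{itemize}
\item[a)] If $c\ge V(x)$, there is a non-negative solution with $v(x)=c$.
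\item[b)] If $c<V(x)$, there is a solution with $v(x)=c$ that takes a negative value on each side of $x$.
\end{itemize}
Moreover,
\begin{equation}\label{Eq envelope}
V(x)=\min\{v(x): v\text{ is a non-negative solution}\}.
\end{equation}
\end{prop}

From it we deduce the theorem of Guerra, Nunes and Oliveira.

\begin{teo}\label{T value}
The maximal intervals $\oi{a_k,b_k}$ are the connected components of $\{V>0\}$.
In particular, they are pairwise disjoint and at most countably many.
Each $v^{[a_k,b_k]}$ is finite, and
\[
V(x)=\begin{cases}
v^{[a_k,b_k]}(x)&\text{for }x\in\oi{a_k,b_k},\quad k=1,2,\dots,\\
0&\text{for }x\in I\setminus\bigcup_k\,\oi{a_k,b_k}.
\end{cases}
\]
The first exit time from $\bigcup_k\,\oi{a_k,b_k}$ is optimal.
\end{teo}

The remaining properties of maximal intervals in \cite[Proposition 4.1]{GNO}, and the smooth fit, are not needed for the theorem. They follow from it.
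Let $\mathcal L^+$ be the set of Lebesgue points of $\Pi/\sigma^2$ at which $\Pi>0$.

\begin{coro}\label{C properties}
\leavevmode
\begin{itemize}
\item[a)] $V(x)=0$ if and only if $v_{x,0}$ is non-negative.
\item[b)] On a maximal interval, $V$ agrees with a non-negative solution, which equals $v_{z,0}$ for any endpoint $z$ lying in $I$. Conversely, two consecutive zeroes of a non-negative solution bound a maximal interval.
\item[c)] The maximal intervals cover $\mathcal L^+$, and each of them meets $\mathcal L^+$.
\item[d)] $V\in C^1(I)$, $V'$ is locally absolutely continuous, and almost everywhere
\[
\min\left\{rV-\alpha V'-\tfrac12\sigma^2V''-\Pi,\ V\right\}=0.
\]
\end{itemize}
\end{coro}

\section{Examples}\label{S examples}

The two examples show the features that separate this setting from the classical one. In both, $\alpha=0$ and $\sigma^2=2$.

\medskip\noindent
\underline{Example 1:}
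Let $I=\oi{-\ell,\ell}$ with $1<\ell<\pi/2$, let $r=-1$, and let $\Pi(x)=3-10x^2-x^4$.
Assumption \ref{A finite} holds, since $\Pi\le3$ and $\E_x[e^{\tau_I}]=\cos x/\cos\ell$.
The solutions are $(1-x^2)^2+c\cos x+d\sin x$.
By Corollary \ref{C properties}(b,c), the only maximal interval is $\oi{-1,1}$, and $V(x)=(1-x^2)^2$ there.
For $\ell>\pi/2$, the Dirichlet problem on $[-\pi/2,\pi/2]$ has no solution.
Thus even the existence of $v^{[a,b]}$ depends on Assumption \ref{A finite}.

\medskip\noindent
\underline{Example 2:}
Let $I=\oi{0,+\infty}$, $r=0$, and $\Pi(x)=(4x-6)/x^4$.
The Green function of $I$ is $\min(x,z)$, so $u$ is finite but $J(\cdot,\tau_I)\equiv-\infty$.
Hence one cannot pass to a terminal reward by subtracting $J(\cdot,\tau_I)$.
The solutions are $(1-1/x)^2+c+dx$, and the non-negative ones satisfy $d\ge0$ and $c+d\ge0$.
By \eqref{Eq envelope}, $V(x)=(1-1/x)^2$ for $x\ge1$.
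By Corollary \ref{C properties}(c), the only maximal interval is $\oi{1,+\infty}$.

\section{Proofs}\label{S proofs}

\subsection{Preliminary results}\label{SS preliminary}

\begin{lemma}\label{L UI}
Let $m<a<x<b<M$. The random variables $e^{-\rho_\theta}$, with $\theta\in\mathcal T$ and $\theta\le\tau_{[a,b]}$, are uniformly integrable under $P_x$.
\end{lemma}

\begin{proof}
First, $u(y)>0$ for every $y\in I$.
Indeed, \eqref{Eq Green} with $f=\Pi^+$, on a large enough interval around $y$, shows that $P_y\{A>0\}>0$.

Write $\tau=\tau_{[a,b]}$. For $y\in[a,b]$ and $\theta\le\tau$, the strong Markov property gives
\begin{equation}\label{Eq Markov}
e^{-\rho_\theta}u(X_\theta)
=\E_y\left[\int_\theta^{\tau_I}e^{-\rho_s}\Pi^+(X_s)\,ds\,\Big|\,\mathcal F^X_\theta\right]
\le\E_y\left[A\mid\mathcal F^X_\theta\right].
\end{equation}
By \eqref{Eq Green} with $f=|r|$, there is a constant $K$ such that $\E_y|\rho_\tau|\le K$ for all $y\in[a,b]$.
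Take $\theta=\tau$ and expectations in \eqref{Eq Markov}. By Jensen's inequality,
\[
u(y)\ge\min\{u(a),u(b)\}\,\E_y\left[e^{-\rho_\tau}\right]\ge\min\{u(a),u(b)\}\,e^{-K}=:\kappa>0
\qquad\forall y\in[a,b].
\]
Now \eqref{Eq Markov} yields $e^{-\rho_\theta}\le\kappa^{-1}\E_x[A\mid\mathcal F^X_\theta]$ for all $\theta\le\tau$. Since $A$ is integrable, the Lemma follows.
\end{proof}

\begin{lemma}\label{L Ito}
Let $v$ be a solution.
\begin{itemize}
\item[a)] If $v$ is non-negative, then $V\le v$ on $I$.
\item[b)] If $m<a<x<b<M$ and $\tau=\tau_{[a,b]}$, then
$v(x)=J(x,\tau)+\E_x\left[e^{-\rho_\tau}v(X_\tau)\right]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in I$ and compact intervals $[m_n,M_n]$ increasing to $I$.
With $N$ as in \eqref{Eq Ito}, let $\theta_n$ be the minimum of $\tau_{[m_n,M_n]}$ and the first time that $|N_t-N_0|=n$.
Then $\theta_n\uparrow\tau_I$, and $N$ stopped at $\theta_n$ is a bounded martingale. So, for every $\tau\in\mathcal T$,
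\[
v(x)=J(x,\tau\wedge\theta_n)+\E_x\left[e^{-\rho_{\tau\wedge\theta_n}}v(X_{\tau\wedge\theta_n})\right].
\]
The first term tends to $J(x,\tau)$ by \eqref{Eq continuity}.
In case (a), the second term is non-negative.
In case (b), it tends to $\E_x[e^{-\rho_\tau}v(X_\tau)]$ by Lemma \ref{L UI}, because $v$ is bounded on $[a,b]$.
\end{proof}

By part (b), two solutions that agree at $a$ and $b$ agree between these points, and hence everywhere.
So the affine map $v\mapsto(v(a),v(b))$, from the plane \eqref{Eq solutions} to $\R^2$, is injective and therefore bijective.
Thus $v^{[a,b]}$ exists and is unique, and part (b) gives
\begin{equation}\label{Eq representation}
v^{[a,b]}(x)=J(x,\tau_{[a,b]})\le V(x)\qquad\forall x\in\oi{a,b}.
\end{equation}
When $a=m$ or $b=M$, \eqref{Eq continuity} shows that the limit defining $v^{[a,b]}(x)$ exists and equals $J(x,\tau_{[a,b]})$.
Hence \eqref{Eq representation} holds for all $m\le a<b\le M$.

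\subsection{Proof of Proposition \ref{P alternative}}\label{SS alternative}

For $d\in\R$, let $v_d=v_{x,0}+c\varphi_x+d\psi_x$, and consider the sets
\[
D_-=\{d: v_d(y)<0\text{ for some }y\in\oi{m,x}\},\qquad
D_+=\{d: v_d(y)<0\text{ for some }y\in\oi{x,M}\}.
\]
Both are open. Both are non-empty, because $\psi_x$ takes non-zero values on each side of $x$.
As $\R$ is connected, they cannot partition it. So at least one of the following cases occurs.
\begin{itemize}
\item[(i)] Some $d$ lies in neither set. Then $v_d$ is non-negative (at $x$, by continuity), and $c\ge V(x)$ by Lemma \ref{L Ito}(a).
\item[(ii)] Some $d$ lies in both sets. Then $v_d(a)<0$ and $v_d(b)<0$ for some $a<x<b$, and $c<J(x,\tau_{[a,b]})\le V(x)$ by Lemma \ref{L Ito}(b).
\end{itemize}
Therefore (i) occurs when $c\ge V(x)$, and (ii) occurs when $c<V(x)$.
Formula \eqref{Eq envelope} follows from the case $c=V(x)$ and Lemma \ref{L Ito}(a). \qed

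\subsection{Proof of Theorem \ref{T value}}\label{SS theorem}

\begin{lemma}\label{L component}
Let $w$ be a non-negative solution with $w(x)=V(x)>0$, and let $\oi{a,b}$ be the component of $\{w>0\}$ containing $x$.
Then $\oi{a,b}$ is the union of an increasing sequence of positive intervals, and $V=w=v^{[a,b]}$ on $\oi{a,b}$.
\end{lemma}

\begin{proof}
Take $\varepsilon_n\in\oi{0,V(x)}$ tending to $0$.
Proposition \ref{P alternative}(b), with $c=V(x)-\varepsilon_n$, provides solutions
\[
v_n=w-\varepsilon_n\varphi_x+d_n\psi_x
\]
that are positive at $x$ and vanish somewhere on each side of $x$.
Let $a_n<x<b_n$ be the nearest zeroes.
Then $v_n=v^{[a_n,b_n]}$, and by \eqref{Eq representation} and Lemma \ref{L Ito}(a),
\begin{equation}\label{Eq sandwich}
0<v_n\le V\le w\qquad\text{on }\oi{a_n,b_n}.
\end{equation}
So $\oi{a_n,b_n}$ is a positive interval contained in $\oi{a,b}$.

We claim that $d_n\to0$.
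Choose $p<x<q$ in $\oi{a,b}$ such that $\psi_x<0$ on $[p,x[$ and $\psi_x>0$ on $]x,q]$.
Let $n$ be so large that $w-\varepsilon_n\varphi_x>0$ on $[p,q]$.
If $d_n\ge0$, then $v_n>0$ on $[x,q]$, so \eqref{Eq sandwich} applies at $q$ and gives $0\le d_n\psi_x(q)\le\varepsilon_n\varphi_x(q)$.
If $d_n\le0$, the same argument on $[p,x]$ gives $0\le d_n\psi_x(p)\le\varepsilon_n\varphi_x(p)$.
This proves the claim.

Thus $v_n\to w$ locally uniformly.
On any compact subinterval of $\oi{a,b}$, $v_n$ is then positive for large $n$, so $a_n\to a$ and $b_n\to b$.
Along a subsequence, the intervals $\oi{a_n,b_n}$ increase to $\oi{a,b}$.
On this interval, $v^{[a,b]}=\lim v_n=w$ by \eqref{Eq representation} and \eqref{Eq continuity}, and $V=w$ by \eqref{Eq sandwich}.
\end{proof}

By \eqref{Eq envelope}, the Lemma applies at every $x$ with $V(x)>0$.
Since $\oi{a,b}\subset\{V>0\}\subset\{w>0\}$, the interval $\oi{a,b}$ is the component of $\{V>0\}$ containing $x$.
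Hence each component of $\{V>0\}$ is a positive interval or a boundary interval, and on it $V=v^{[a,b]}=J(\cdot,\tau_{[a,b]})$.
In particular, the exit time from $\{V>0\}$ is optimal.
It remains to identify the components with the maximal intervals.

By \eqref{Eq representation}, all positive intervals and all boundary intervals lie in $\{V>0\}$. So every component is maximal.

Conversely, suppose that a maximal interval $\oi{a',b'}$ is a proper subset of a component $\oi{a,b}$, and let $w$ be as in the Lemma.
The two intervals cannot belong to the same family of Definition \ref{D maximal}, so the smaller one is positive.
If they had a common endpoint $z$, then $z\in I$ and $w(z)=w'(z)=0$, since $w\ge0$.
As $0\le v^{[a',b']}\le w$ on $[a',b']$, the solution $v^{[a',b']}$ would have the same value and slope at $z$, and would equal $w$.
Then $w$ would vanish at both $a'$ and $b'$, and the two intervals would coincide.
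Therefore $[a',b']\subset\oi{a,b}$.
By the Lemma, $[a',b']$ lies in a positive interval, which contradicts maximality. \qed

\subsection{Proof of Corollary \ref{C properties}}

A non-negative solution vanishing at $z\in I$ has zero slope there, so it is $v_{z,0}$.
With \eqref{Eq envelope} and Lemma \ref{L component}, this proves (a) and the first half of (b).
If $a<b$ are consecutive zeroes of a non-negative solution $v$, then $v=v^{[a,b]}\le V\le v$ on $[a,b]$, so $\oi{a,b}$ is a component of $\{V>0\}$.

By variation of constants,
\begin{equation}\label{Eq variation}
v_{x,0}'(y)=-\int_x^y\frac{2\Pi(z)}{\sigma(z)^2}\,\psi_z'(y)\,dz,
\end{equation}
where $\psi_z'(y)$ is continuous in $(z,y)$ and equals $1$ for $z=y$.
If $x\in\mathcal L^+$, it follows that $v_{x,0}<0$ just to the right of $x$, so $V(x)>0$ by (a).
Every maximal interval contains a positive one, which meets $\{\Pi>0\}$ in positive measure by \eqref{Eq representation} and \eqref{Eq Green}, and hence meets $\mathcal L^+$. This proves (c).

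At a zero $z$ of $V$ we have $0\le V\le v_{z,0}$, so $V'(z)=0$. Thus $V$ is differentiable everywhere.
On a compact subinterval of $I$, either $V$ agrees with a single solution, or at each point $(V,V')$ equals $(v_{z,0},v_{z,0}')$ for some $z$ in that subinterval.
By \eqref{Eq variation}, $V$ and $V'$ are locally bounded, so
\[
f=\frac{2}{\sigma^2}\,(rV-\alpha V'-\Pi)\,\chi_{\{V>0\}}
\]
is locally integrable.
For $x<y$ in $I$, the integral of $f$ over a component of $\oi{x,y}\cap\{V>0\}$ is the increment of $V'$ over that component.
Since $V'$ vanishes on $\{V=0\}$, summing over the components gives $\int_x^yf=V'(y)-V'(x)$.
Hence $V'$ is locally absolutely continuous, with $V''=f$ almost everywhere.
So $rV-\alpha V'-\frac12\sigma^2V''-\Pi$ equals $0$ almost everywhere on $\{V>0\}$, and equals $-\Pi$ almost everywhere on $\{V=0\}$.
By (c), $-\Pi\ge0$ almost everywhere on the latter set, which proves (d). \qed

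\begin{thebibliography}{99}

\bibitem{BL} M. Beibel and H. R. Lerche. A new look at optimal stopping problems related to mathematical finance. \emph{Statist. Sinica}, 7:93--108, 1997.

\bibitem{BRU} D. Belomestny, L. R\"uschendorf, and M. A. Urusov. Optimal stopping of integral functionals and a ``no-loss'' free boundary formulation. \emph{Theory Probab. Appl.}, 54:14--28, 2010.

\bibitem{C} S. Christensen. A method for pricing American options using semi-infinite linear programming. arXiv:1103.4483, 2011.

\bibitem{CI} S. Christensen and A. Irle. A harmonic function technique for the optimal stopping of diffusions. \emph{Stochastics}, 83:347--363, 2011.

\bibitem{CR} K. L. Chung and K. M. Rao. Feynman--Kac functional and the Schr\"odinger equation. In \emph{Seminar on Stochastic Processes, 1981}, pages 1--29. Birkh\"auser, 1981.

\bibitem{CV} K. L. Chung and S. R. S. Varadhan. Kac functional and Schr\"odinger equation. \emph{Studia Math.}, 68:249--260, 1980.

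\bibitem{CM} F. Crocce and E. Mordecki. An algorithm to solve optimal stopping problems for one-dimensional diffusions. arXiv:1909.10257, 2019.

\bibitem{DK} S. Dayanik and I. Karatzas. On the optimal stopping problem for one-dimensional diffusions. \emph{Stochastic Process. Appl.}, 107:173--212, 2003.

\bibitem{DY} E. B. Dynkin and A. A. Yushkevich. \emph{Markov Processes: Theorems and Problems}. Plenum Press, 1969.

\bibitem{ES} H. J. Engelbert and W. Schmidt. Strong Markov continuous local martingales and solutions of one-dimensional stochastic differential equations, III. \emph{Math. Nachr.}, 151:149--197, 1991.

\bibitem{GNO} M. Guerra, C. Nunes, and C. Oliveira. Optimal stopping of one-dimensional diffusions with integral criteria. arXiv:1703.06178, 2017.

\bibitem{HM} S. P. Hastings and J. B. McLeod. \emph{Classical Methods in Ordinary Differential Equations}. American Mathematical Society, 2012.

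\bibitem{HS} K. Helmes and R. H. Stockbridge. Construction of the value function and optimal rules in optimal stopping of one-dimensional diffusions. \emph{Adv. in Appl. Probab.}, 42:158--182, 2010.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{LZ} D. Lamberton and M. Zervos. On the optimal stopping of a one-dimensional diffusion. \emph{Electron. J. Probab.}, 18(34):1--49, 2013.

\bibitem{PS} G. Peskir and A. N. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{RU} L. R\"uschendorf and M. A. Urusov. On a class of optimal stopping problems for diffusions with discontinuous coefficients. \emph{Ann. Appl. Probab.}, 18:847--878, 2008.

\bibitem{Z} A. Zettl. \emph{Sturm--Liouville Theory}. American Mathematical Society, 2005.

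\end{thebibliography}

\end{document}
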